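# Global boundary stabilization of the Kuramoto–Sivashinsky equation for arbitrary anti-diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Krstić (2001) stabilized the nonlinear Kuramoto–Sivashinsky equation globally by boundary feedback when the anti-diffusion coefficient is small, and left the case of large anti-diffusion open. We solve this problem. For every bounded anti-diffusion coefficient and every decay rate, we construct a smooth, autonomous, finite-dimensional controller that makes the origin globally exponentially stable in $L^2$. It uses only boundary inputs and boundary measurements. We determine exactly when two Dirichlet inputs suffice, and we deduce global null controllability in a time independent of the initial state.

## 1. Introduction

Consider, on $0<x<1$,

$$
\begin{aligned}
&u_t+u_{xxxx}+\lambda u_{xx}+uu_x=0,\\
&u(0,t)=U_1,\qquad u(1,t)=U_2,\qquad u_x(0,t)=U_3,\qquad u_x(1,t)=0,
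\end{aligned}\tag{1}
$$

with the measurement $y(t)=(u_{xx}(0,t),u_{xxx}(0,t))$. For constant $\lambda>4\pi^2$, the origin of the uncontrolled equation is unstable.

### Previous results

Liu and Krstić [1] obtained global exponential stabilization for $\lambda<4\pi^2$, using feedback at both ends. They stated the large anti-diffusion case as an open problem. Later results for large $\lambda$ fall into three groups.

* **Linear equation.** Boundary controllability and stabilization are treated in [2, 3]. Katz and Fridman [4] constructed finite-dimensional observer-based boundary controllers.
* **Nonlinear equation, restricted initial data.** Cerpa and Mercado [5] proved local controllability, and Coron and Lü [6] proved local rapid stabilization for noncritical $\lambda$. Katz and Fridman [7] obtained regional stabilization. Lhachemi [8] obtained local stabilization by finite-dimensional output feedback. Bhan, Krstic and Shi [9] recently proved local rapid stabilization by state feedback for every Lipschitz coefficient, in divergence form.
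* **Nonlinear equation, large data, interior actuation.** See [10] for semiglobal stabilization and [11] for approximate controllability. The global estimates in [12, 13] prescribe $u$ and $u_x$ at an interior point as well as at the ends, and they measure the state on subintervals.

I know of no earlier global result for large $\lambda$ that uses boundary actuation alone. I was unable to consult the text of the very recent preprint [14] and make no comparison with it.

### New results

We use controllers

$$
\dot z=\Phi(z,y),\qquad (U_1,U_2,U_3)=\Psi(z),\qquad z\in\mathbb R^d. \tag{2}
$$

Write $\|\cdot\|$ for the $L^2(0,1)$ norm. A *solution* on $[0,T]$ satisfies the equations for $t>0$ and has

$$u\in C([0,T];L^2)\cap C((0,T];H^4)\cap C^1((0,T];L^2),$$

with $z$ continuous on $[0,T]$ and $C^1$ for $t>0$.

**Theorem 1.** Let $\lambda\in L^\infty(0,1)$ and $\delta>0$. There exist $d$, a constant $C$, and $C^\infty$ maps $\Phi,\Psi$ with $\Phi(0,0)=0$, $\Psi(0)=0$ and $\Psi$ bounded, such that the following holds. For every $(u_0,z_0)\in L^2(0,1)\times\mathbb R^d$, the closed loop (1)–(2) has a unique global solution, and

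$$
\|u(t)\|+|z(t)|\le Ce^{-\delta t}\big(\|u_0\|+|z_0|\big)\qquad(t\ge0), \tag{3}
$$

$$
\|u(t)\|+|z(t)|\le Ce^{-\delta t}\big(1+|z_0|\big)\qquad(t\ge1). \tag{4}
$$

Define
$$\mathcal N=\{\pi^2(k^2+l^2):\ k,l\in\mathbb Z,\ 0\le k<l,\ k\equiv l \ (\mathrm{mod}\ 2)\}.$$
Critical sets of this kind are familiar from the linear theory [2, 3].

**Theorem 2.** Let $\lambda$ be constant. If $\lambda\notin\mathcal N$, Theorem 1 holds with $U_3\equiv0$. If $\lambda\in\mathcal N$, no choice of inputs with $U_3\equiv0$ gives $\|u(t)\|\le Ce^{-\delta t}\|u_0\|$ for all small $u_0$, whatever the constants $C,\delta>0$.

**Corollary 3.** For each constant $\lambda>0$ there is $T_\lambda$ such that every $u_0\in L^2(0,1)$ can be steered exactly to zero in time $T_\lambda$ by inputs $U_1,U_2,U_3\in L^2(0,T_\lambda)$.

As in [1], both ends are actuated. The local results above need only one end, and we make no global claim for that setting. One design constant is obtained by compactness, so it is not explicit.

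### Method

The key idea of Katz and Fridman [4] is to make the boundary inputs into states, design gains on finitely many modes, and then enlarge the observer with those gains fixed until the remaining modes are harmless. Earlier finite-dimensional compensators appear in [15, 16].

We apply this idea simultaneously at all the constant equilibria $u\equiv m$, $|m|\le M$. The main new estimate shows that a sufficiently large constant state attracts *every* solution. Our controller raises $m$ while it detects activity at the boundary, which forces the state into the basin of the local compensator. It then lowers $m$ slowly to zero.

The excursion to a large state is in the spirit of Coron's return method [17]. The slow descent is a quasi-static deformation as in Coron and Trélat [18]. Choosing between local and global regimes from a filtered output is related to [19].

## 2. Large constant states attract all solutions

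**Proposition 4.** Let $\Lambda,M\ge1$, $0\le\gamma\le\Lambda$, and $R=576\Lambda^2\sqrt M$. Let $w$ be a solution of

$$
w_t+w_{xxxx}+\big(m(t)w+\tfrac12w^2\big)_x=f,\qquad w=w_x=0\ \text{ at }x=0,1,
$$

where $m$ is continuous, $|m|\le M$ and $\|f\|\le\Lambda\|w_{xx}\|+\gamma$.

(a) We have $\|w(t)\|\le2\max\{R,\|w(0)\|\}$ for $t\geq 0$, and $\|w(t)\|\le2R$ for $t\ge1$.

(b) Suppose also that $m\ge M/2$ and

$$2\Lambda^2+(2R)^{8/7}\le M/8. \tag{5}$$

Then $\|w(t)\|\le3Re^{-M(t-1)/16}+32\gamma/M$ for $t\ge1$.

The left side of (5) is $O(M^{4/7})$, so (5) holds for all large $M$.

*Proof.* Put $A=\|w\|$ and $B=\|w_{xx}\|$. The boundary conditions give

$$
\|w_x\|_\infty\le B,\qquad |w(x)|\le x^{3/2}B,\qquad \|w\|_\infty^2\le A\|w_x\|\le A^{3/2}B^{1/2}.
$$

**(a)** Let $b=M^{-1/3}$ and $\theta(x)=6b^{-3}x(b-x)_+$. Then $\theta\in H^1_0(0,1)$, $\theta\ge0$, $\int\theta=1$ and $\|\theta'\|^2=12M$. Define

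$$
(Ig)(x)=\int_0^1\theta(x')\int_{x'}^xg(s)\,ds\,dx',\qquad h=Iw,\qquad Q=\int_0^1hw^2\,dx.
$$

We have $\|Ig\|_\infty\le\|g\|$, $h_x=w$ and $|Q|\le A^3$. The quantity $Q$ is an interaction functional of Varadhan's type. Related identities are used for the periodic equation in [20].

With $J=w_{xxx}+mw+w^2/2$, the equation gives $h_t=-J+\int\theta J+If$. Hence

$$
\int h_tw^2=2\int ww_xw_{xx}-m\int w^3-\frac12\int w^4+A^2\int\theta J+\int(If)w^2 .
$$

Since $(hw)_{xx}=3ww_x+hw_{xx}$, integration by parts also gives

$$
2\int hww_t=-6\int ww_xw_{xx}-2\int hw_{xx}^2+m\int w^3+\frac23\int w^4+2\int hwf .
$$

The terms $m\int w^3$ cancel in the sum. Moreover,

$$
\int\theta J\ge-\|\theta'\|B-Mb^{3/2}B\ge-5\sqrt M\,B .
$$

Using $\int w^4\ge A^4$, we obtain

$$
\dot Q\ge\tfrac16A^4-6AB^2-5\sqrt M A^2B-3A^2\|f\| .
$$

Set
$$V=\frac{A^3}{3}-\frac{Q}{12\sqrt M},\qquad\text{so that}\qquad \frac{A^3}{4}\le V\le \frac{A^3}{2}.$$
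The energy identity gives $\frac d{dt}(A^3/3)\le-AB^2+A^2\|f\|$. Therefore

$$
\begin{aligned}
\dot V&\le-\tfrac12AB^2+\tfrac54A^2(\Lambda B+\gamma)+\tfrac5{12}A^2B-\frac{A^4}{72\sqrt M}\\
&\le2\Lambda^2A^3+2\Lambda A^2-\frac{A^4}{72\sqrt M}.
\end{aligned}
$$

If $A\ge R$, this is at most $-A^4/(144\sqrt M)$.

Let $\nu=V^{1/3}$, so that $A/2\le\nu\le A$. Whenever $\nu\ge R$, we have $\dot\nu\le-\nu^2/(432\sqrt M)$. Thus

$$\nu(t)\le\max\big\{R,\ \min(\nu(0),\,432\sqrt M/t)\big\},$$

which proves (a).

**(b)** Let $E=\int(2-x)w^2$, so that $A^2\le E\le2A^2$. Since $\int w_xw_{xx}=0$,

$$
\tfrac12\dot E=-\int(2-x)w_{xx}^2-\frac m2A^2-\frac13\int w^3+\int(2-x)wf .
$$

Young's inequality gives

$$\tfrac13\int|w|^3\le\tfrac13A^{11/4}B^{1/4}\le\tfrac12B^2+A^{22/7},\qquad 2\Lambda AB\le\tfrac12B^2+2\Lambda^2A^2 .$$

Consequently,

$$\tfrac12\dot E\le-\big(M/4-2\Lambda^2-A^{8/7}\big)A^2+2\gamma A .$$

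For $t\ge1$, part (a) and (5) yield $\dot E\le-(M/8)E+4\gamma\sqrt E$. Since $\sqrt{E(1)}\le3R$, the claim follows. ∎

From now on fix

$$\Lambda=1+\|\lambda\|_\infty,\qquad \kappa=4\delta,\qquad M\ge64(1+\delta)\ \text{ satisfying (5)}.$$

The linearization of (1) at the constant $m$ is
$$L_mv=-v''''-\lambda v''-mv'.$$
The computation in (b), without the cubic term, gives $\dot E\le-(M/8)E$ for the clamped linear equation when $M/2\le m\le M$. Thus

$$
\text{for } M/2\le m\le M,\ \text{the clamped eigenvalues of }L_m\text{ have real part}\le-M/16<-\kappa. \tag{6}
$$

## 3. A finite-dimensional compensator along the constant states

Let $D=\partial_x^4$ with domain $H^4\cap H^2_0$, and let $\alpha=15/16$. Then $\operatorname{dom}D^\alpha\subset H^{15/4}$, which embeds compactly in $C^3[0,1]$.

On a product of copies of $L^2$ and $\mathbb R$, let $\mathcal D$ act as $D$ on each $L^2$ factor and as $\kappa$ on each scalar factor. We write $\|\cdot\|$ for the product norm and $\|\cdot\|_\alpha=\|\mathcal D^\alpha\cdot\|$.

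All generators below have the form $\mathcal G_m=-\mathcal D+S_m$, where $S_m\mathcal D^{-\alpha}$ is bounded and smooth in $m\in[-M,M]$. For $|\arg s|\le3\pi/4$ we have $\|\mathcal D^\alpha(s+\mathcal D)^{-1}\|\le C|s|^{\alpha-1}$. A Neumann series shows that these generators have compact resolvent and are sectorial, uniformly in $m$.

Call an operator *stable* if its spectrum lies in $\{\operatorname{Re}s<-3\delta\}$. If every $\mathcal G_m$ is stable, then the Neumann series for large $s$ and compactness for bounded $s$ give

$$
\sup_{|m|\le M,\ \operatorname{Re}s\ge-3\delta}\|\mathcal D(s-\mathcal G_m)^{-1}\|<\infty. \tag{7}
$$

The standard analytic semigroup estimates [21, Ch. 1] then hold with a constant $C_*\ge1$ independent of $m$:

$$
\|e^{t\mathcal G_m}Z\|_\alpha\le C_*e^{-3\delta t}\min\{\|Z\|_\alpha,\ t^{-\alpha}\|Z\|\}. \tag{8}
$$

Define cubic polynomials $r=(r_1,r_2)$ by their boundary data $(r_j(0),r_j(1),r_j'(0),r_j'(1))$:

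* $r_1$ has data $(1,0,0,0)$;
* $r_2$ has data $(0,0,1,0)$ for Theorem 1;
* $r_2$ has data $(0,1,0,0)$ for Theorem 2, where we assume $\lambda\notin\mathcal N$.

**Proposition 5.** There exist $n\geq 2$ and smooth, compactly supported matrix functions $F,G$ on $\mathbb R$, vanishing for $m\ge3M/4$, with the following property. For each fixed $m\in[-M,M]$, the system

$$
\begin{aligned}
&v_t=L_mv,\qquad v=w+r\cdot a,\qquad w\in\operatorname{dom}D,\qquad a=(\xi_1,\xi_2),\\
&\dot\xi=-\kappa\xi+F(m)\xi+G(m)y,\qquad y=(v_{xx}(0),v_{xxx}(0)),
\end{aligned}\tag{9}
$$

has a stable generator $\mathcal G_m$ in the state $Z=(w,\xi)\in L^2\times\mathbb R^n$.

*Proof.* **Step 1: dynamic extension.** Put $\dot a=-\kappa a+\omega$, with new input $\omega\in\mathbb R^2$. For $X=(w,a)\in\mathcal H=L^2\times\mathbb R^2$, the plant becomes $\dot X=\mathcal A_mX+\mathcal B\omega$, $y=\mathcal CX$, where

$$
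\mathcal A_mX=(L_mv+\kappa r\cdot a,\,-\kappa a),\qquad \mathcal B\omega=(-r\cdot\omega,\,\omega).
$$

Here $\mathcal C\mathcal D^{-\alpha}$ is bounded. Also $\mathcal A_m=-\mathcal D+S_m$ with $\|S_m\mathcal D^{-1/2}\|\le c_*$ for all $|m|\le M$.

**Step 2: Hautus conditions.** Fix $m$ and $s$ with $\operatorname{Re}s\ge-3\delta$, and complexify the spaces.

Suppose $\mathcal A_mX=sX$ and $\mathcal CX=0$. Then $a=0$ because $s\ne-\kappa$. So $w$ solves a fourth-order linear ODE with zero Cauchy data at $0$, and $X=0$.

We next show that
$$\operatorname{Ran}(s-\mathcal A_m)+\operatorname{Ran}\mathcal B=\mathcal H.$$
The equation $(s-\mathcal A_m)X-\mathcal B\omega=(f,b)$ is equivalent to

$$\omega=(s+\kappa)a-b,\qquad (s-L_m)v=f+r\cdot b .$$

It therefore suffices to show that $s-L_m$ maps $\mathcal V=\operatorname{dom}D+\operatorname{span}(r_1,r_2)$ onto $L^2$.

For Theorem 1, $\mathcal V=\{v\in H^4:v(1)=v'(1)=0\}$, and we simply solve the Cauchy problem from $x=1$.

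For Theorem 2, $\mathcal V=\{v\in H^4:v'(0)=v'(1)=0\}$, and we use a Fourier argument in the manner of Rosier [22]. The image is closed, since it contains the closed, finite-codimensional image of $\operatorname{dom}D$. If it is a proper subspace, there are $0\ne\psi\in L^2$ and constants $c_0,c_1$ such that

$$\int_0^1\psi\,(s-L_m)v\,dx=c_0v'(0)+c_1v'(1)\qquad\text{for all }v\in H^4 .$$

Taking $v=e^{i\zeta x}$ gives

$$
P(\zeta)\int_0^1\psi e^{i\zeta x}dx=i\zeta\,(c_0+c_1e^{i\zeta}),\qquad P(\zeta)=\zeta^4-\lambda\zeta^2+im\zeta+s .
$$

In particular $(c_0,c_1)\ne0$. Let $\tilde P=P$ if $s\ne0$, and $\tilde P=P/\zeta$ if $s=0$. The roots of $\tilde P$, counted with multiplicity, are zeros of $c_0+c_1e^{i\zeta}$. Hence they are simple and differ by multiples of $2\pi$. Their sum is zero, so they are all real.

It follows that $\tilde P$ has real coefficients, so $m=0$ and $P$ is even. The roots of $P$ are then $\pm k\pi,\pm l\pi$, with integers $0\le k<l$ of equal parity. Thus $\lambda=\pi^2(k^2+l^2)\in\mathcal N$, a contradiction.

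**Step 3: gains on finitely many modes.** By min–max comparison with hinged boundary conditions, the $j$-th eigenvalue of $D$ is at least $(j\pi)^4$. The spectrum of $\mathcal D^{1/2}$ therefore has arbitrarily long gaps.

Choose $\varrho$ with $\operatorname{dist}(\sqrt\varrho,\operatorname{spec}\mathcal D^{1/2})\ge2c_*$. Take it so large that, for all $m$, every eigenvalue of $\mathcal A_m$ with real part at least $-3\delta$ lies in $|s|<\varrho$. For $|s|=\varrho$ and $b\in\operatorname{spec}\mathcal D$,

$$\frac{\sqrt b}{|s+b|}\le\frac1{|\sqrt\varrho-\sqrt b|}\le\frac1{2c_*}.$$

So the circle $|s|=\varrho$ lies in the resolvent set of every $\mathcal A_m$. The corresponding Riesz projections $P_m:\mathcal H\to\operatorname{dom}\mathcal D$ are real, smooth in $m$, and of constant finite rank. The restriction of $\mathcal A_m$ to $\ker P_m$ is stable.

Since $m$ ranges over an interval, $\operatorname{Ran}P_m$ has a basis that is smooth in $m$. In this basis, let $A_0(m),B_0(m),C_0(m)$ represent $\mathcal A_m|_{\operatorname{Ran}P_m}$, $P_m\mathcal B$ and $\mathcal C|_{\operatorname{Ran}P_m}$.

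By Step 2 and the Hautus lemma, for each $m$ there are matrices $W=W^T>0$ and $Y$ with

$$
(A_0+3\delta)W+W(A_0+3\delta)^T+B_0Y+Y^TB_0^T<0 .
$$

By (6), we may take $Y=0$ when $m\ge M/2$. The inequality is open in $m$ and convex in $(W,Y)$. A partition of unity therefore gives a smooth solution with $Y(m)=0$ for $m\ge5M/8$.

Set $K_m=YW^{-1}P_m$. Then $\mathcal A_m+\mathcal BK_m$ is block triangular with stable diagonal blocks, so it is stable. The dual construction gives a smooth family $H_m:\mathbb R^2\to\operatorname{Ran}P_m$ such that $\mathcal A_m-H_m\mathcal C$ is stable.

**Step 4: an $N$-mode observer with these gains.** Let $\Pi_N$ be the orthogonal projection onto the first $N$ eigenvectors of $\mathcal D$ in $\mathcal H$, and let $\Pi_\infty$ be the identity. Let $\mathcal G_m^N$ be the generator on $\mathcal H^2$ of

$$
\dot X=\mathcal A_mX+\mathcal BK_m\hat X,\qquad \dot{\hat X}=-\mathcal D\hat X+\Pi_NT_m(X,\hat X),
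$$

where
$$T_m(X,\hat X)=(S_m+\mathcal BK_m)\hat X+H_m(\mathcal CX-\mathcal C\hat X).$$

The operator $\mathcal G_m^\infty$ is triangular in the variables $(X,X-\hat X)$, so it is stable by Step 3. The operators $T_m\mathcal D^{-1}$ are compact and norm-continuous in $m$. Hence

$$\sup_{|m|\le M}\|(1-\Pi_N)T_m\mathcal D^{-1}\|\to0\qquad(N\to\infty).$$

By (7) and a Neumann series, there is one finite $N$ for which every $\mathcal G_m^N$ is stable.

Restrict to the invariant subspace $\mathcal H\times\operatorname{Ran}\Pi_N$. With $\xi=(a,\hat X)\in\mathbb R^{N+2}$, this is a stable system of the form (9), with $F,G$ smooth on $[-M,M]$.

**Step 5: switching off.** For $m\ge5M/8$ we have $K_m=0$. The system is then triangular, with diagonal blocks $\mathcal A_m$ and a stable matrix $E_m$ acting on $\hat X$.

Multiply $F$ and $G$ by a smooth function $\beta(m)\in[0,1]$ equal to $1$ for $m\le5M/8$ and to $0$ for $m\ge3M/4$. This leaves the block $\mathcal A_m$ unchanged. It replaces $E_m$ by $\beta E_m-(1-\beta)\kappa$, which is still stable. Finally, extend $F,G$ smoothly to $\mathbb R$ with compact support, by zero on the right. ∎

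## 4. The nonlinear controller

Fix the following smooth functions:

* a compactly supported $\sigma:\mathbb R^n\to\mathbb R^n$ with $|\sigma|\le\kappa$, equal to the identity near $0$;
* $\chi:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$;
* $g(\xi,y)=(|\xi|^2+|y|^2)/(1+|\xi|^2+|y|^2)$.

Two parameters, $p_0>0$ and $\varepsilon\in(0,1/2]$, will be chosen in Section 6. Given $\varepsilon$, let $\varphi$ be smooth, odd and positive on $(0,\infty)$. We require $\varphi\le\varepsilon$ on $[0,2M]$, and $\varphi(s)=\kappa s$ both near $0$ and for large $|s|$.

The controller state is $z=(m,p,\xi)\in\mathbb R^{n+2}$, with

$$
\begin{aligned}
\dot m&=-\varphi\big(m-\tfrac78M\chi(p/p_0)\big),\\
\dot p&=-\kappa p+g(\xi,y),\\
\dot\xi&=-\kappa\xi+\sigma\big(F(m)\xi+G(m)y\big).
\end{aligned}\tag{10}
$$

Let $\mathcal Z=\{|m|\le M,\ |p|\le2/\kappa,\ |\xi|\le2\}$, and fix $\vartheta\in C_c^\infty(\mathbb R^{n+2})$ equal to $1$ on $\mathcal Z$. With $a=(\xi_1,\xi_2)$, set

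$$
\ell_z(x)=\vartheta(z)\big(m+r(x)\cdot a\big),\qquad \Psi(z)=\big(\ell_z(0),\ \ell_z(1),\ \ell_z'(0)\big).
$$

In the setting of Theorem 2, this gives $U_3\equiv0$.

Call a solution *confined* if $z(0)\in\mathcal Z$. Call a constant *uniform* if it is independent of $p_0,\varepsilon,\varphi$ and of the confined solution.

**Lemma 6.** The closed loop has a unique global solution for all initial data, and

$$
\|u(t)\|\le C(1+\|u_0\|),\qquad \sup_{t\ge1}\|u(t)\|\le C,\qquad |z(t)|\le e^{-\kappa t}|z_0|+C .
$$

The set $\mathcal Z$ is forward invariant, and $z$ enters it by time $C+\kappa^{-1}\log(1+|z_0|)$. For confined solutions, $|\dot m|\le\varepsilon$ and the constants in the bounds on $u$ are uniform.

*Proof.* The function $w=u-\ell_z$ has clamped boundary values and satisfies

$$
w_t+w_{xxxx}+ww_x=f:=-\lambda w_{xx}-(\ell w)_x-\ell\ell_x-\lambda\ell_{xx}-\partial_z\ell\cdot\Phi(z,y), \tag{11}
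$$

where $\ell=\ell_z$. So $W=(w,z)$ solves an equation $\dot W+\mathcal DW=\mathcal F(W)$ with $\mathcal F(0)=0$. We have $\|w_1\partial_xw_2\|\le\|w_1\|\,\|\partial_x^2w_2\|$ for $w_2\in H_0^2$, and the traces defining $y$ are bounded on $\operatorname{dom}D^\alpha$. Hence, on $\|\cdot\|$-bounded sets,

$$
\|\mathcal F(W_1)-\mathcal F(W_2)\|\le C\|W_1-W_2\|_\alpha+C\big(\|W_1\|_\alpha+\|W_2\|_\alpha\big)\|W_1-W_2\| .
$$

Use the norm $\sup_{0<t\le T}\big(\|W(t)\|+t^\alpha\|W(t)\|_\alpha\big)$. On balls in this norm, the Duhamel map has Lipschitz constant $O(T^{1-\alpha})$. This gives a local mild solution, depending continuously on the data, whose existence time depends only on a bound for $\|W(0)\|$.

For $t>0$ this solution is classical, and classical solutions starting in $\operatorname{dom}\mathcal D^\alpha$ are unique [21, Theorems 3.3.3 and 3.5.2]. Uniqueness in our solution class follows by starting at a time $\tau>0$ and letting $\tau\to0$.

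The function $\Phi(z,y)+\kappa z$ is bounded, which gives the bound on $z$. Since $\ell_z$ has compact support in $z$, it also gives $\|f\|\le\Lambda_1(\|w_{xx}\|+1)$ in (11), for some $\Lambda_1\ge1$. Apply Proposition 4(a) with zero drift, and with $(\Lambda_1,1,\Lambda_1)$ in place of $(\Lambda,M,\gamma)$. This gives the bounds on $u$, and hence global existence.

After time $\kappa^{-1}\log(1+|z_0|)$, the state $z$ lies in a fixed ball. We have

$$\tfrac d{dt}|\xi|\le-\kappa|\xi|+\kappa,\qquad \tfrac d{dt}|p|\le-\kappa|p|+1.$$

Within that ball, $|m|$ decreases at a rate bounded below whenever $|m|\ge M$. These facts give the invariance of $\mathcal Z$ and the entry time.

On $\mathcal Z$ we have $\ell=m+r\cdot a$, $|\dot m|\le\varepsilon$ and $|\dot a|\le3\kappa$. So $\Lambda_1$ is uniform for confined solutions. ∎

## 5. Capture and detection

In this section all solutions are confined. Put $v=u-m=w+r\cdot a$ and $Z=(w,\xi)$. Then

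$$
v_t=L_mv-vv_x-\dot m,\qquad \|vv_x\|\le C\|Z\|\,\|Z\|_\alpha,\qquad |\xi|+|y|\le C\|Z\|_\alpha . \tag{12}
$$

If $\|Z(t_0)\|\le b$, Lemma 6 and (12) give $\|\dot Z+\mathcal DZ\|\le C_b(\|Z\|_\alpha+|\dot m|)$ for $t>t_0$. Duhamel's formula and the singular Gronwall inequality [21, Lemma 7.1.1] then give, for $t_0<t\le t_0+1$,

$$
\|Z(t)\|+(t-t_0)^\alpha\|Z(t)\|_\alpha\le C_b\Big(\|Z(t_0)\|+\sup_{(t_0,t]}|\dot m|\Big), \tag{13}
$$

with $C_b$ uniform. In particular, $\|Z(t)\|_\alpha$ is uniformly bounded for $t\ge2$.

**Lemma 7 (capture).** There are uniform constants $\rho,\varepsilon_0,C_1>0$ such that, if $\varepsilon\le\varepsilon_0$ and $\|Z(t_0)\|\le\rho$, then for all $t\ge t_0+1$,

$$
\|Z(t)\|_\alpha\le C_1\Big(e^{-\delta(t-t_0)}\|Z(t_0)\|+\sup_{t_0<s\le t}e^{-\delta(t-s)}|\dot m(s)|\Big). \tag{14}
$$

*Proof.* Choose $T$ with $C_*e^{-3\delta T}\le\frac12e^{-2\delta T}$. There is a uniform $\rho_1>0$ such that $\sigma$ acts as the identity in (10) whenever $\|Z\|_\alpha\le\rho_1$. In that case
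$$\dot Z=\mathcal G_{m(t)}Z-(vv_x+\dot m,\,0).$$

For $t\in[\tau,\tau+T]$, put $S=\sup_{[\tau,t]}\|Z\|_\alpha$ and $\mu=\sup_{[\tau,t]}|\dot m|$. Freeze the generator at $m(\tau)$, noting that $|m(t)-m(\tau)|\le\varepsilon T$. As long as $S\le\rho_1$, (8) gives

$$
\|Z(t)\|_\alpha\le C_*e^{-3\delta(t-\tau)}\|Z(\tau)\|_\alpha+C(\varepsilon+S)S+C\mu .
$$

Decrease $\rho_1$ and choose $\varepsilon_0$ so that $C(\varepsilon_0+\rho_1)\le e^{-2\delta T}/(4C_*)$. Then, as long as $S\le\rho_1$,

$$
S\le2C_*\|Z(\tau)\|_\alpha+2C\mu. \tag{15}
$$

Put $\rho_2=\rho_1/(4C_*)$, and require also $2C\varepsilon_0\le(1-e^{-2\delta T})\rho_2$. If $\|Z(\tau)\|_\alpha\le\rho_2$, then (15) and continuity keep $S<\rho_1$ on the whole interval. Moreover,

$$
\|Z(\tau+T)\|_\alpha\le e^{-2\delta T}\|Z(\tau)\|_\alpha+2C\sup_{[\tau,\tau+T]}|\dot m|\le\rho_2 .
$$

By (13), $\|Z(t_0+1)\|_\alpha\le\rho_2$ when $\rho$ and $\varepsilon_0$ are small. Iterate from $\tau=t_0+1$ and sum the geometric series. Together with (13) and (15), this gives (14). ∎

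To show that the controller notices every state that has not been captured, we need a unique continuation property.

**Lemma 8.** Let $v\in C([-1,1];C^3[0,1])$ satisfy $\partial_x^jv(0,t)=0$ for $0\le j\le3$. Suppose that $v_t+v_{xxxx}=f$ in distributions, with $|f|\le C(|v|+|v_x|+|v_{xx}|)$. Then $v(\cdot,0)=0$.

*Proof.* We first derive a Carleman inequality by Trèves's factorization argument. For $h\in C_c^\infty(\mathbb R)$ and $s>0$, put $\tilde h=e^{s(2-x)^2/2}h$ and $|h|_s=\|\tilde h\|_{L^2(\mathbb R)}$. For any $\zeta\in\mathbb C$, integration by parts gives

$$
|h'-\zeta h|_s^2=\|\tilde h'-i(\operatorname{Im}\zeta)\tilde h\|^2+\|(s(x-2)+\operatorname{Re}\zeta)\tilde h\|^2+s\|\tilde h\|^2\ge s|h|_s^2 .
$$

For real $\tau$, factor $\partial^4+i\tau=\prod_{j=1}^4(\partial-\zeta_j)$. Since $4\partial^3=\sum_j\prod_{k\ne j}(\partial-\zeta_k)$, we get $\sqrt s\,|h'''|_s\le|(\partial^4+i\tau)h|_s$. Applying the case $\zeta=0$ repeatedly gives

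$$s^{(4-j)/2}|\partial^jh|_s\le|(\partial^4+i\tau)h|_s\qquad(0\le j\le3).$$

By the Fourier transform in $t$, the same inequality holds on $\mathbb R^2$ for the operator $\partial_t+\partial_x^4$. By mollification, it holds for compactly supported $h$ such that $\partial_x^jh\in L^2$ for $j\le3$ and $h_t+h_{xxxx}\in L^2$.

Extend $v$ by zero to $x<0$. The equation persists because the Cauchy data vanish. Let $\Theta=(2-x)^2/2-2t^2$ and fix $c\in(1/2,2)$. The set $\{0\le x\le1,\ \Theta\ge c\}$ is a compact subset of $(-1,1)^2$. Choose $\eta\in C_c^\infty((-1,1)^2)$ equal to $1$ near it.

Apply the inequality to $h=e^{-2st^2}\eta v$. The terms containing derivatives of $\eta$ are bounded and supported where $\Theta<c$. With $L^2(\mathbb R^2)$ norms, we obtain

$$
\sum_{j=0}^2s^{(4-j)/2}\|e^{s\Theta}\partial_x^j(\eta v)\|\le Cs\|e^{s\Theta}\eta v\|+C\sum_{j=0}^2\|e^{s\Theta}\partial_x^j(\eta v)\|+Ce^{sc}.
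$$

For large $s$, the first two terms on the right are absorbed, so $\|e^{s(\Theta-c)}\eta v\|\le C$. Letting $s\to\infty$ shows that $v=0$ where $\Theta>c$. Now let $c\downarrow1/2$. ∎

**Lemma 9 (detection).** There are uniform constants $q,\varepsilon_1>0$ such that, if $\varepsilon\le\varepsilon_1$, $t\ge3$ and $\|Z(t)\|\ge\rho$, then
$$\int_{t-1}^{t+1}g(\xi,y)\,ds\ge q.$$

*Proof.* Suppose not. After translating time, we obtain confined solutions on $[-1,1]$, possibly for different controllers, with

$$\varepsilon_j\to0,\qquad \|Z_j(0)\|\ge\rho,\qquad \int_{-1}^1g(\xi_j,y_j)\,ds\to0,$$

and with $\|Z_j\|_\alpha$ uniformly bounded.

Thus $v_j$ is bounded in $C([-1,1];H^{15/4})$. By (12), $\partial_tv_j$ is bounded in $L^\infty(-1,1;H^{-2})$. The functions $\xi_j$ and $m_j$ are uniformly Lipschitz. By the Arzelà–Ascoli theorem, along a subsequence $v_j\to v$ in $C([-1,1];C^3[0,1])$, $\xi_j\to\xi$ uniformly, and $m_j$ converges uniformly to a constant $m$.

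In the limit $g$ vanishes, so $\xi=0$ and $y=0$. Hence all four Cauchy data of $v$ vanish at $x=0$. Also,
$$v_t+v_{xxxx}=-\lambda v_{xx}-(m+v)v_x.$$
Lemma 8 gives $v(\cdot,0)=0$. Therefore $Z_j(0)\to0$, a contradiction. ∎

## 6. Proofs of the main results

### Theorem 1 and the positive part of Theorem 2

By (12), there is a uniform $C_2$ with $g\le C_2\min\{\|Z\|_\alpha,\|Z\|_\alpha^2\}$. Since the constants of Section 5 are uniform, we may now set
$$p_0=e^{-2\kappa}q/3$$
and choose $\varepsilon$ so that

$$
\varepsilon\le\min\{\varepsilon_0,\varepsilon_1,\rho/3,1/2\},\qquad C_2(2C_1\varepsilon)^2\le\kappa p_0/2 . \tag{16}
$$

Then fix $\varphi$. Below, a *bounded time* means a time bounded independently of the solution.

**Step 1: every confined solution is captured in bounded time.** Suppose that $\|Z\|>\rho$ on $[0,T]$. For $4\le t\le T$, Lemma 9 gives

$$
p(t)\ge-\tfrac2\kappa e^{-\kappa t}+e^{-2\kappa}\int_{t-2}^tg\,ds\ge3p_0-\tfrac2\kappa e^{-\kappa t}.
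$$

So, after a bounded time and until time $T$, we have $p\ge2p_0$ and $\dot m=-\varphi(m-7M/8)$. After a further bounded time, $m$ stays in $[3M/4,M]$. There $F=G=0$, so $\dot\xi=-\kappa\xi$.

From then on, $w$ solves the equation of Proposition 4 with $b=r\cdot a$ and

$$f=-\lambda w_{xx}-(bw)_x-\lambda b_{xx}-mb_x-bb_x+\kappa b-\dot m .$$

Hence
$$\|f\|\le(\|\lambda\|_\infty+C|\xi|)\|w_{xx}\|+C|\xi|+\varepsilon.$$
After another bounded time, $(1+C)|\xi|\le\varepsilon$. Proposition 4(b) then applies with $\gamma=2\varepsilon$. Since $M\ge64$, it gives $\|w\|\le2\varepsilon$ after one more bounded time.

At that point $\|Z\|\le3\varepsilon\le\rho$, so $T$ must be bounded. Thus $\|Z(t_0)\|\le\rho$ at some bounded time $t_0$.

**Step 2: return to the origin.** By (14), $\|Z\|_\alpha\le2C_1\varepsilon$ from some bounded time on. By (16), $g\le\kappa p_0/2$ from then on. After a further bounded time, $p\le p_0$ holds forever, and so $\dot m=-\varphi(m)$.

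The variable $m$ reaches the linear zone of $\varphi$ near zero in bounded time. Hence $|m|+|\dot m|\le Ce^{-\kappa t}$. Now (14) gives $\|Z(t)\|_\alpha\le Ce^{-\delta t}$ for $t\ge t_0+1$, and the equation for $p$ gives $|p|\le Ce^{-\delta t}$. Together with Lemma 6, this proves

$$
\|u(t)\|+|z(t)|\le Ce^{-\delta t}\qquad(t\ge1) \tag{17}
$$

for all confined solutions.

**Step 3: arbitrary controller states.** Let $t_1=C+\kappa^{-1}\log(1+|z_0|)$, so that $z(t_1)\in\mathcal Z$. Then $e^{\delta t_1}\le C(1+|z_0|)$.

For $t\ge t_1+1$, estimate (4) follows from (17) applied from time $t_1$. For $1\le t\le t_1+1$, it follows from the bound $\|u\|+|z|\le C+e^{-\kappa t}|z_0|$ of Lemma 6.

**Step 4: linear dependence on the data.** Put $n_0=\|u_0\|+|z_0|$. If $n_0$ is small, the solution is confined, $|p(0)|<p_0$, and $\|Z(0)\|\le Cn_0\le\rho$.

As long as $p\le p_0$, we have $\dot m=-\kappa m$. During that time, (13) and (14) give

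$$
\|Z(t)\|\le Cn_0e^{-\delta t},\qquad \|Z(t)\|_\alpha\le Cn_0(1+t^{-\alpha})e^{-\delta t}.
$$

Since $g\le C_2\|Z\|_\alpha$ and $\alpha<1$, it follows that $|p(t)|\le Cn_0e^{-\delta t}$.

Hence there is $n_*>0$ such that $p$ never reaches $p_0$ when $n_0\le n_*$. This proves (3) for such data. For $n_0\ge n_*$, estimate (3) follows from (4) and Lemma 6. ∎

### The negative part of Theorem 2

Let $\lambda=\pi^2(k^2+l^2)\in\mathcal N$ and $\psi=\cos k\pi x-\cos l\pi x$. Then $\psi=\psi'=\psi'''=0$ at both ends. Also $\psi''''+\lambda\psi''=-\mu\psi$, where $\mu=k^2l^2\pi^4\ge0$.

If $u_x=0$ at both ends, integration by parts gives, for any $U_1,U_2$,

$$
\frac d{dt}\int u\psi=\mu\int u\psi+\frac12\int u^2\psi' .
$$

If $\|u(t)\|\le Ce^{-\delta t}\|u_0\|$, it follows that

$$
\int u_0\psi=-\frac12\int_0^\infty e^{-\mu t}\int u^2\psi'\,dx\,dt=O(\|u_0\|^2).
$$

This fails for $u_0=\tau\psi$ as $\tau\to0$. ∎

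### Corollary 3

We use the theorem of Cerpa and Mercado [5] for the zero trajectory. It states that for constant $\lambda>0$ and $T>0$, every initial state that is sufficiently small in $H^{-2}(0,1)$ can be steered to zero in time $T$. The inputs are $U_1,U_3\in L^2(0,T)$ and $U_2=0$, and the solution lies in $C([0,T];H^{-2})\cap L^2(0,T;L^2)$.

Run our controller with $z_0=0$. By (4), the state meets this smallness condition for $T=1$ at a time independent of $u_0$. Then apply the local control for one unit of time, with the solution on that last interval understood as in [5]. ∎
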